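\documentclass[reqno,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[ruled,vlined,norelsize,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{{*}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rot}{rot}
\setlist{topsep=1mm,itemsep=1mm,leftmargin=11mm}

\title{A loopless algorithm for central levels Gray codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For integers $n\geq 1$ and $0\leq c\leq n$, a \emph{central levels Gray code} runs cyclically through all subsets of $\{1,\ldots,2n+1\}$ with at least $n-c$ and at most $n+1+c$ elements, adding or removing one element in each step.
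For $c=0$, M\"utze and Nummenpalo computed such a code in constant time per set.
For general~$c$, Gregor, Mi\v{c}ka and M\"utze proved existence, but their construction needs exponential time and space, and they asked for an efficient algorithm.
We give an algorithm that works for all~$n$ and~$c$.
It starts at any prescribed set and, after $\cO(n)$ preprocessing, produces each further set in worst-case time~$\cO(1)$, using $\cO(n)$ space.
We then obtain the same bounds for ground sets of any size and for every interval of set sizes, where the listing makes the least possible number of changes.
\end{abstract}

\maketitle

\section{Introduction}

A Gray code lists the members of a combinatorial class so that neighbors in the list are nearly equal.
One reason for wanting such a list is speed: a single copy of the object can be kept in memory and updated in place.
The best one can ask for is a \emph{loopless} algorithm~\cite{Ehr73}, which needs constant time for every update.
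For all subsets of a set, and for all subsets of a given size, loopless algorithms have been available since the 1970s~\cite{Ehr73,BER76}; see Knuth's book~\cite{Knu11} and the survey~\cite{Mut23} for many further examples.

This paper is about the range between these two classical problems, namely subsets whose size lies in a given interval.
We identify subsets with bitstrings, and we call the number of 1s in a bitstring its \emph{weight}.
The cube~$Q_d$ has the bitstrings of length~$d$ as vertices, two of them being adjacent if they differ in one position.
Its \emph{levels} are the sets of vertices of equal weight, and $Q_{d,[k,l]}$ is the subgraph induced by the weights $k,\ldots,l$.
The main case is the \emph{central levels graph}
\[
  G_{n,c}:=Q_{2n+1,[n-c,\,n+1+c]},\qquad 0\leq c\leq n,
\]
whose Hamilton cycles we call \emph{central levels Gray codes}.

For $c=0$, the existence of a Hamilton cycle was the middle levels conjecture of Havel~\cite{Hav83} and Buck and Wiedemann~\cite{BW84}.
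It was proved by M\"utze~\cite{Mut16}, and shorter proofs appear in~\cite{GMN18,Mut24}.
M\"utze and Nummenpalo found an algorithm with optimal running time.

\begin{theorem}[\cite{MN20}]
\label{thm:MN}
Starting at any vertex of~$G_{n,0}$, $n\geq 1$, the next $L$ vertices of a Hamilton cycle can be computed in time~$\cO(L+n)$ and space~$\cO(n)$.
\end{theorem}

The question for general~$c$ also goes back to~\cite{BW84}.
The case $c=1$ was settled in~\cite{GJMSW22}, and the general case by Gregor, Mi\v{c}ka and M\"utze.

\begin{theorem}[\cite{GMM23}]
\label{thm:GMM}
The graph~$G_{n,c}$ has a Hamilton cycle for all $n\geq 1$ and $0\leq c\leq n$.
\end{theorem}

The proof of Theorem~\ref{thm:GMM} leads to an algorithm whose time and space are polynomial in the size of the graph, and hence exponential in~$n$.
Its authors describe obstacles to getting polynomial bounds from their construction, note that loopless algorithms are known only for $c=0$ and $c=n$, and pose the problem of finding an efficient algorithm for all~$c$; see \cite[Section~1.2]{GMM23}.
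The problem is also listed as open in~\cite{Mut23}.

\subsection{Our results}

We solve this problem by extending Theorem~\ref{thm:MN} to all values of~$c$, at no cost in time or space.

\begin{theorem}
\label{thm:central}
There is an algorithm which, given $n\geq 1$, $0\leq c\leq n$ and any vertex of~$G_{n,c}$, spends time~$\cO(n)$ on preprocessing and then generates each subsequent vertex of a Hamilton cycle of~$G_{n,c}$ in worst-case time~$\cO(1)$.
It uses space~$\cO(n)$, and the cycle depends only on~$n$ and~$c$.
\end{theorem}

All hidden constants in this paper are absolute; in particular, they do not depend on~$c$.
We work on a random access machine with words of logarithmic length, and, as in~\cite{MN20}, space is counted in words.
Our construction does not use Theorem~\ref{thm:GMM}, so it also gives a new and considerably shorter proof of that theorem.

For other intervals, a Hamilton cycle is usually ruled out by parity.
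Suppose that $Q_{d,[k,l]}$ has $N\geq 2$ vertices, and that the numbers of vertices of even and odd weight differ by~$\delta$.
Then a cyclic listing of all vertices flips at least $N+\delta$ bits in total, and a cycle has at most $N-\delta$ vertices.
Following Gregor and M\"utze~\cite{GM18}, we speak of a \emph{tight enumeration} and a \emph{saturating cycle}, respectively, if these bounds are attained.
If the graph is a star, then a single edge counts as a saturating cycle.
For $\delta=0$ both notions mean a Hamilton cycle.

Both objects are known to exist for all intervals~\cite{GM18,GMM23}.
Gregor and M\"utze~\cite{GM18} gave loopless algorithms if $k=0$, if $l=d$, or if $l-k\geq 2$ is even.
Using Theorem~\ref{thm:MN}, they achieved constant average time if $l-k=1$, if $l\leq\lceil d/2\rceil$, or if $k\geq\lfloor d/2\rfloor$.
Our second theorem removes all restrictions on the interval.

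\begin{theorem}
\label{thm:all}
Let $0\leq k\leq l\leq d$ be such that $Q_{d,[k,l]}$ has at least two vertices.
A tight enumeration of~$Q_{d,[k,l]}$, and for $k<l$ also a saturating cycle, can be generated in worst-case time~$\cO(1)$ per bitstring, with preprocessing time~$\cO(d)$ and space~$\cO(d)$.
Each of the two listings depends only on $d,k,l$, and can be started at any of its bitstrings.
\end{theorem}

\subsection{Making the algorithm loopless}

It is convenient to prove an amortized bound first.
We call a family of linear or cyclic sequences of bitstrings \emph{fast} if one algorithm does the following for all its members.
It receives the parameters that specify the sequence, a bitstring in the sequence, say of length~$d$, and one of the two directions.
After initialization in time~$\cO(d)$, it walks along the sequence in space~$\cO(d)$ and reports the one or two positions flipped in each step, in such a way that \emph{any} $L$ consecutive steps take time~$\cO(L+d)$.

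The next lemma is the buffering technique described in \cite[Section~1.2]{MN20}; see also~\cite{HR18}.

\begin{lemma}
\label{lem:buffer}
A fast sequence can be generated in worst-case time~$\cO(1)$ per step, with preprocessing time and space~$\cO(d)$.
\end{lemma}

\begin{proof}
Choose an integer~$K$ such that any $L$ consecutive steps need at most $K(L+d)$ instructions.
We simulate the given algorithm and store its reports in a queue of capacity~$d+1$, which is filled during preprocessing.
To serve a request, we remove one report, apply it to a separate copy of the bitstring, and resume the simulation for $K$ instructions or until the queue is full.
If $L$ requests have been served since the queue was last full, then $KL$ instructions have been simulated since then, and they produced at least $L-d$ reports.
So the queue holds at least $(d+1)-L+(L-d)=1$ report when the next request arrives.
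\end{proof}

\subsection{Ingredients}

Like the proof in~\cite{GMM23}, ours uses the symmetric chains of Greene and Kleitman~\cite{GK76}, but in a different way.
The key observation is that the vertices of~$G_{n,c}$ on long chains split exactly into copies of smaller middle levels graphs, which we call \emph{cells}.
The vertices on short chains form simple cycles, which we call \emph{ladders}.
One further middle levels cycle, the \emph{backbone}, passes through or next to every ladder.
We attach the cells to the ladders, and the ladders to the backbone, by local rules.
The resulting hierarchy has only three layers, and all questions of global connectivity are settled inside the middle levels.

For Theorems~\ref{thm:central} and~\ref{thm:all}, the only substantial result that we import is the efficiently computable spanning tree of~\cite{MN20}, stated as Lemma~\ref{lem:tree} below.
The middle levels cycle built from it follows~\cite{GMN18,MN20,Mut24} and rests on the lexical matchings of Kierstead and Trotter~\cite{KT88}; we only restate it in terms of chains.
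Reducing other pairs of levels to smaller middle levels graphs by fixing coordinates is an idea of Havel~\cite{Hav83}, developed further in~\cite{MS17}.
As far as existence is concerned, the reduction of arbitrary intervals to central ones is due to~\cite{GM18}.
For Theorem~\ref{thm:all} we give a version of these reductions that takes constant time per recursive call.

\subsection{Outline of this paper}

Section~\ref{sec:prelim} fixes the notation.
The Hamilton cycle and the algorithm for~$G_{n,c}$ are described in Section~\ref{sec:algo}.
We verify the construction in Section~\ref{sec:correct} and analyze time and space in Section~\ref{sec:time}, which completes the proof of Theorem~\ref{thm:central}.
Theorem~\ref{thm:all} is proved in Section~\ref{sec:all}.

\section{Preliminaries}
\label{sec:prelim}

\textit{Bitstrings and Dyck words.}
The empty string is~$\eps$, and $|x|$ is the length of~$x$.
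We write $x\oplus i$ for the result of flipping the $i$th bit of~$x$, and $e\oplus i:=\{x\oplus i,y\oplus i\}$ for an edge $e=\{x,y\}$.
The \emph{height}~$\hgt(x)$ is the number of 1s minus the number of 0s.
Thus $G_{n,c}$ consists of the strings of length~$2n+1$ with $|\hgt(x)|\leq 2c+1$.
We abbreviate $G_m:=G_{m,0}$, where $G_0$ is a single edge.

We read 1s as opening and 0s as closing brackets, and we match them in the usual way.
A \emph{Dyck word} is a string in which all bits are matched.
The set of Dyck words is~$D$, and $D_m$ contains those of length~$2m$.
A nonempty Dyck word has a unique representation $1v0w$ with $v,w\in D$, and also a unique representation $v1w0$ with $v,w\in D$.
A \emph{pyramid} is a word~$1^m0^m$ with $m\geq 0$.

\smallskip
\textit{Chains.}
In any bitstring, the unmatched 0s precede the unmatched 1s.
Replacing all unmatched bits by stars yields a string
\[
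  C=u_0\,\st\, u_1\,\st\cdots\st\, u_h,\qquad u_0,\ldots,u_h\in D,
\]
which we call a \emph{chain} of \emph{length}~$h$ with \emph{hills} $u_0,\ldots,u_h$.
For $0\leq i\leq h$, let $C[i]$ be obtained by replacing the first $i$ stars by~0 and the others by~1.
The unmatched bits of~$C[i]$ are exactly the former stars, and $\hgt(C[i])=h-2i$.
Hence the paths $(C[0],\ldots,C[h])$, taken over all chains with $d$ symbols, partition the vertices of~$Q_d$; this is the decomposition of~\cite{GK76}.
Note that $h\equiv d \pmod 2$.
If $h=2j+1$, then we put $C\up:=C[j]$ and $C\dn:=C[j+1]$.
These vertices differ at the middle star, and they form the \emph{middle edge} of~$C$.
The middle edges of the chains of~$Q_{2m+1}$ are a perfect matching of~$G_m$.

As in the classical recursion of~\cite{BTK51}, a chain~$C$ of length $h\geq 1$ gives rise to two chains in the next dimension.
The chain $C^+:=C\st$ has length~$h+1$.
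The chain~$C^-$ of length~$h-1$ is obtained by replacing the last star of~$C$ by~1 and appending a~0.
We have
\begin{equation}
\label{eq:pm}
  C^+[i]=C[i]1\ \ (0\leq i\leq h),\qquad C^+[h+1]=C[h]0,\qquad C^-[i]=C[i]0\ \ (0\leq i<h).
\end{equation}
Consequently, every chain of~$Q_{2n}$ occurs exactly once as $C^+$ or~$C^-$ for a chain~$C$ of~$Q_{2n-1}$.

\smallskip
\textit{Rotations and flippable pairs.}
The permutation $\rot$ of~$D_m$, $m\geq 1$, is defined by $\rot(1v0w):=v1w0$.
Let $T_m\subseteq D_m$ consist of the words $x=110w0v$ with $v,w\in D$, and put $\tau(x):=101w0v$.
The map~$\tau$ is injective, and $T_m\cap\tau(T_m)=\emptyset$.

\begin{lemma}[{\cite[Lemma~4 and Section~5]{MN20}}]
\label{lem:tree}
For every $m\geq 1$ there is a set $F_m\subseteq T_m$ with the following properties.
The graph whose nodes are the orbits of~$\rot$, with one edge between the orbits of~$x$ and~$\tau(x)$ for each $x\in F_m$, is a tree.
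Moreover, membership in~$F_m$ can be decided in time and space~$\cO(m)$.
\end{lemma}

In the terminology of~\cite{MN20}, $F_m$ is the set accepted by the function \textsc{IsFlipTree}.

\smallskip
\textit{Relabeling.}
Let $(x,y)$ and~$(x',y')$ be pairs of vertices of~$Q_d$ with the same respective weights and the same distance.
Classify the positions~$i$ by the value of~$(x_i,y_i)$, and likewise by~$(x'_i,y'_i)$.
Corresponding classes have equal sizes, and the increasing bijections between them define a permutation of the positions.
This \emph{relabeling} is a weight-preserving automorphism of~$Q_d$ that maps $(x,y)$ to~$(x',y')$, and it can be computed in time~$\cO(d)$.
For edges we always list the vertex of smaller weight first.

\section{The algorithm}
\label{sec:algo}

We start with the cycle in the middle levels, and then build the cycle in~$G_{n,c}$ from the inside out.
The claims that need more than a direct inspection are proved in Section~\ref{sec:correct}.

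\subsection{The middle levels cycle}
\label{sec:middle}

Let $m\geq 1$, $x\in D_m$ and $0\leq t\leq 2m$.
A matched pair of~$x$ at positions $i<j$ \emph{encloses}~$t$ if $i\leq t<j$.
Replace both bits of every pair that encloses~$t$ by stars, and insert one more star after the first $t$ symbols.
The result is a chain~$C(x,t)$ of~$Q_{2m+1}$, whose middle star is the inserted one.
Every chain of~$Q_{2m+1}$ arises exactly once in this way: to recover~$x$, turn the stars to the left of the middle star into~1s and those to its right into~0s, and delete the middle star.
Consecutive chains are related as follows, where $v,w\in D$.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} If the hill immediately to the right of the middle star of~$C(x,t)$ is $1v0w$, then $t<2m$, and flipping the displayed~0 in~$C(x,t)\dn$ gives~$C(x,t+1)\up$.
\item\label{L2} If the hill immediately to the left of the middle star of~$C(x,t)$ is $v1w0$, then $t>0$, and flipping the displayed~1 in~$C(x,t)\up$ gives~$C(x,t-1)\dn$.
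\end{enumerate}
Indeed, in both cases the second chain is obtained from~$C(x,t)$ by turning the two displayed bits into stars, so it is longer by two.
The flips are $0\,1v0w\to 0\,1v1w$ and $v1w0\,1\to v0w0\,1$, respectively.
We call these edges \emph{links}.
For $t<2m$, rule~\ref{L1} applies to~$C(x,t)$ if $x_{t+1}=1$, and rule~\ref{L2} applies to~$C(x,t+1)$ if $x_{t+1}=0$.
Hence
\[
  P(x):=\big(C(x,0)\up,C(x,0)\dn,C(x,1)\up,C(x,1)\dn,\ldots,C(x,2m)\up,C(x,2m)\dn\big)
\]
is a path from~$1x$ to~$x0$, and the paths~$P(x)$, $x\in D_m$, partition the vertices of~$G_m$.

Every $x\in\rot(F_m)$ has the form $x=10u$ with $\eps\neq u\in D$, so $P(x)$ begins with $110u$, $010u$, $011u$, $001u$, $101u$, $100u$.
For such~$x$ we reverse the order of the first five vertices and obtain the path
\begin{equation}
\label{eq:reversed}
  P'(x):=(101u,\,001u,\,011u,\,010u,\,110u,\,100u,\ldots,x0).
\end{equation}
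We say that the chains $C(x,0)=\st 10u$ and $C(x,2)=10\st u$ are \emph{exceptional}, and that they form an \emph{exceptional pair}.
For $x\notin\rot(F_m)$ we put $P'(x):=P(x)$.

Let $\iota$ be the involution of~$D_m$ that exchanges $x$ and~$\tau(x)$ for every $x\in F_m$ and fixes all other words, and let $\pi:=\rot\circ\,\iota$.
By Lemma~\ref{lem:middle} below, concatenating $P'(x),P'(\pi(x)),P'(\pi^2(x)),\ldots$ yields a Hamilton cycle~$H_m$ of~$G_m$.
It contains all links, and the middle edges of all chains that are not exceptional.

For every edge~$e$ of~$G_m$ we also define a Hamilton path~$H_m(e)$ between the two ends of~$e$.
To get it, delete from~$H_m$ the middle edge of the chain~$1^m0^m\st$, and apply the relabeling that maps this edge to~$e$.
For $m=0$ we let $H_0(e):=e$.

\subsection{Ladders, cells and the backbone}
\label{sec:parts}

The case $c=0$ of Theorem~\ref{thm:central} will be handled by the cycle~$H_n$, and $G_{1,1}=Q_3$ is a fixed Hamiltonian graph.
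We therefore assume in the following construction that $n\geq 2$ and $1\leq c\leq n$.

For a chain~$C$ of~$Q_{2n}$ of length $h\leq 2c$, the \emph{ladder} of~$C$ is the cycle
\[
  \Lambda(C):=\big(C[0]0,\,C[1]0,\ldots,C[h]0,\,C[h]1,\ldots,C[1]1,\,C[0]1\big).
\]
Its \emph{top edge} is $\{C[0]0,C[0]1\}$.
For $h=0$ the ladder consists only of this edge.

Next, let $0\leq b\leq 2c+1$ and $a_1,\ldots,a_{2c+1}\in D$, and put
\[
  \alpha:=a_10\,a_20\cdots a_b0,\qquad \beta:=1a_{b+1}\,1a_{b+2}\cdots 1a_{2c+1},\qquad z:=b\bmod 2.
\]
If $|\alpha|+|\beta|=2n-2m-1$ for some $m\geq 0$, then the set
\[
  \langle\alpha,\beta\rangle:=\{\alpha\,y\,\beta\,z\mid y\text{ is a vertex of }G_m\}
\]
is a \emph{cell} of \emph{index}~$b$.
It induces a copy of~$G_m$, and the heights of its vertices are
\begin{equation}
\label{eq:cellheight}
  (2c+1-2b)\pm 1+(2z-1)=2c-4\lfloor b/2\rfloor\pm 1.
\end{equation}
By Lemma~\ref{lem:partition} below, the ladders and cells partition the vertices of~$G_{n,c}$.

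Finally, put $\zeta:=c\bmod 2$.
The \emph{backbone} is the cycle obtained from~$H_{n-1}$ by appending the two bits~$1\zeta$ to every vertex.
A cell $\langle\alpha,\beta\rangle$ is \emph{inner} if it has index~$c$ and $\beta$ ends with a~1, and \emph{outer} otherwise.
We will see that the backbone contains all inner cells and avoids all outer cells.

\subsection{Attaching cells to ladders}
\label{sec:ports}

Let $C=u_0\st\cdots\st u_{2c}$ be a chain of~$Q_{2n}$ of length exactly~$2c$, let $1\leq i\leq 2c$, and put $z:=(i-1)\bmod 2$.
The \emph{$i$th port} of~$\Lambda(C)$ is its edge between
\[
  p:=C[i]\,z=\lambda\,A\,0\,B\,\rho\,z\qquad\text{and}\qquad q:=C[i-1]\,z=\lambda\,A\,1\,B\,\rho\,z,
\]
where $\lambda:=u_00\cdots u_{i-2}0$, $A:=u_{i-1}$, $B:=u_i$ and $\rho:=1u_{i+1}\cdots 1u_{2c}$.
Let $s$ be the position in which $p$ and~$q$ differ.
A port has up to two neighboring cells.
\begin{itemize}
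\item Suppose that $A$ is a pyramid and $B\neq\eps$.
Write $B=1v0w$ with $v,w\in D$, and let $r^+$ be the position of this~0 in~$p$.
The \emph{upper cell} of the port is $\langle\lambda,\,1v1w\rho\rangle$.
It has index~$i-1$, and it contains $p\oplus r^+$ and~$q\oplus r^+$, for $y=A0$ and $y=A1$.
\item Suppose that $B$ is a pyramid and $A\neq\eps$.
Write $A=v'1w'0$ with $v',w'\in D$, and let $r^-$ be the position of this~1 in~$p$.
The \emph{lower cell} of the port is $\langle\lambda v'0w'0,\,\rho\rangle$.
It has index~$i+1$, and it contains $p\oplus r^-$ and~$q\oplus r^-$, for $y=0B$ and $y=1B$.
\end{itemize}
If both cells exist, then the lower one also contains $p\oplus r^-\oplus r^+$, for $y=01v1w$.

The upper cell is \emph{assigned} to the port if it is outer and has index at most~1.
The lower cell, whose index is at least~2, is \emph{assigned} to the port if it is outer.
We replace the port by a path from~$p$ to~$q$ according to Table~\ref{tab:ports}.
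By the preceding observations, the interior of this path consists exactly of the vertices of the assigned cells.
We write $\widehat\Lambda(C)$ for the cycle obtained from~$\Lambda(C)$ by replacing all ports in this way.
Ladders of chains of length less than~$2c$ have no ports, and for them $\widehat\Lambda(C):=\Lambda(C)$.

\begin{table}[ht]
\caption{The path that replaces a port.
An entry~$j$ flips position~$j$.
An entry~$[j]$ leads from the current vertex~$x$ to~$x\oplus j$ through the entire cell that contains both, along the copy of the path~$H_m(e)$ for the edge~$e$ between them.}
\label{tab:ports}
\begin{tabular}{|l|l|}
\hline
Assigned cells & Instructions leading from $p$ to $q$ \\ \hline
none & $s$ \\
only the upper cell & $r^+,\ [s],\ r^+$ \\
only the lower cell & $r^-,\ [s],\ r^-$ \\
both & $r^-,\ [r^+],\ r^-,\ [s],\ r^+$ \\ \hline
\end{tabular}
\end{table}

\subsection{Attaching ladders to the backbone}
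\label{sec:detours}

Let $e=\{x,y\}$ be an edge, and let $Z$ be a cycle that avoids $x$ and~$y$ and contains the edge $e\oplus 2n$.
To \emph{insert $Z$ at~$e$} means to replace~$e$ by the path that steps from~$x$ to~$x\oplus 2n$, runs through all of~$Z$ to~$y\oplus 2n$, and steps to~$y$.
We also allow $Z$ to be the single edge $e\oplus 2n$.

For every chain~$C$ of~$Q_{2n-1}$ of length $h\leq 2c+1$, we replace a short piece of the backbone by a path with the same ends, the \emph{detour} of~$C$.
The two chains of an exceptional pair share one detour.
We write $e(C):=\{C\up 1\zeta,\,C\dn 1\zeta\}$.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} \emph{$C$ is not exceptional and $h\leq 2c-1$.}
Insert $\Lambda(C^-)$ at the top edge of~$\widehat\Lambda(C^+)$, and delete~$e(C)$ from the resulting cycle.
The remaining path replaces the backbone edge~$e(C)$.

\item\label{D2} \emph{$h=2c+1$.}
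Consider the $(c+1)$st port $\{p,q\}$ of~$\Lambda(C^-)$, and put
\[
  f:=\begin{cases}
     \{p,q\} & \text{if no cell is assigned to it,}\\
     \{p,p\oplus r^+\} & \text{if its upper cell is assigned to it,}\\
     \{q,q\oplus r^-\} & \text{if its lower cell is assigned to it.}
  \end{cases}
\]
Insert $\widehat\Lambda(C^-)$ at the backbone edge $f\oplus 2n$.

\item\label{D3} \emph{$C$ belongs to the exceptional pair $\st 10u$, $10\st u$.}
If $\zeta=1$, then replace the subpath $(010u11,\,110u11,\,100u11)$ of the backbone by
\begin{equation}
\label{eq:exc}
\begin{aligned}
 (&010u11,\ 010u01,\ 010u00,\ 010u10,\ 110u10,\\
  &110u11,\ 110u01,\ 110u00,\ 100u00,\ 100u10,\\
  &101u10,\ 101u00,\ 101u01,\ 100u01,\ 100u11),
\end{aligned}
\end{equation}
and then replace all ports on this path according to Table~\ref{tab:ports}.
If $\zeta=0$, then do the same with the last bit of all these strings complemented.
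\end{enumerate}
Lemma~\ref{lem:detours} below shows that these rules are well-defined.
We let $H_{n,c}$ denote the result of making all replacements.

\subsection{The Hamilton cycle algorithm}

Algorithm~\ref{alg:central} walks along~$H_{n,c}$.
We refer to one iteration of its outer loop as a \emph{round}.
A detour is represented by a list of instructions of the two kinds used in Table~\ref{tab:ports}, so that a whole cell takes up only one entry.
Table~\ref{tab:example} shows a small example.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{CentralCycle}$(n,c,y)$}
\label{alg:central}
\KwIn{Integers $n\geq 2$ and $1\leq c\leq n$, a vertex $y$ of $G_{n,c}$}
\KwResult{The vertices that follow $y$ on $H_{n,c}$, one for each flip}
find the word $x\in D_{n-1}$ whose round contains $y$, and enter this round at $y$\;
\While{more vertices are requested}{
  compute the flip sequence of $P'(x)$, and mark the pieces replaced by detours\;
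  \ForEach{unmarked edge or marked piece of $P'(x)$, in order}{
    \eIf{it is an unmarked edge}{flip its position\;}{
      compute the instruction list of the detour\;
      execute the list, following a path $H_m(e)$ for each entry $[j]$\;
    }
  }
  flip the bit that leads to the first vertex of $P'(\pi(x))$, and set $x:=\pi(x)$\;
}
\end{algorithm}

\begin{table}[ht]
\caption{The cycle~$H_{2,1}$ through the 30 strings of length~5 with weights $1,\ldots,4$.
Backbone vertices are bold, and the three outer cells are underlined.}
\label{tab:example}
\begin{tabular}{|c|c|l|}
\hline
Chain & Rule & Detour \\ \hline
$\st 10$ & \ref{D1} & \textbf{11011}, 11001, 11000, 11010, \underline{11110, 01110}, \\
 & & 01010, 01000, 01001, \underline{00001, 00011}, \textbf{01011} \\[1mm]
$\st\st\st$ & \ref{D2} & \textbf{01111}, 01101, 11101, 11100, 01100, 00100, 00101, \textbf{00111} \\[1mm]
$10\st$ & \ref{D1} & \textbf{10111}, 10101, 10100, 10110, \underline{00110, 00010}, \\
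 & & 10010, 10000, 10001, \textbf{10011} \\ \hline
\end{tabular}
\end{table}

\section{Correctness of the algorithm}
\label{sec:correct}

The first lemma is the gluing argument of~\cite{GMN18,MN20,Mut24} in our notation.

\begin{lemma}
\label{lem:middle}
For every $m\geq 1$, $H_m$ is a Hamilton cycle of~$G_m$.
\end{lemma}

\begin{proof}
Multiplying a permutation by a transposition of elements from two different orbits merges these orbits.
The permutation~$\pi$ arises from~$\rot$ by multiplying with the disjoint transpositions $(x\ \tau(x))$, $x\in F_m$.
By Lemma~\ref{lem:tree} they form a tree on the orbits of~$\rot$, so $\pi$ has a single orbit.

It remains to check that the last vertex~$x0$ of~$P'(x)$ is adjacent to the first vertex of~$P'(\pi(x))$.
If $x=1v0w$ is fixed by~$\iota$, then these vertices are $1v0w0$ and $1\rot(x)=1v1w0$.
If $x=110w0v\in F_m$, then they are $110w0v0$ and $1\rot(\tau(x))=111w0v0$.
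If $x=101w0v\in\tau(F_m)$, then $\pi(x)=10w1v0\in\rot(F_m)$, and by~\eqref{eq:reversed} they are $101w0v0$ and $101w1v0$.
\end{proof}

\begin{lemma}
\label{lem:partition}
The ladders and cells partition the vertex set of~$G_{n,c}$.
The backbone contains all vertices of the inner cells and none of the outer cells.
It meets a ladder~$\Lambda(C^+)$ exactly in the two ends of~$e(C)$, and it is disjoint from every ladder~$\Lambda(C^-)$.
\end{lemma}

\begin{proof}
The vertices of ladders have heights between $-2c-1$ and~$2c+1$, and by~\eqref{eq:cellheight} so do the vertices of cells.
Now consider a vertex~$xz$ of~$G_{n,c}$, where $z$ is the last bit, and let $h$ be the length of the chain of~$Q_{2n}$ through~$x$.
Recall that $h$ is even.
The vertex lies on exactly one ladder if $h\leq 2c$, and on none otherwise.

Write $\hgt(xz)=2c-4j\pm 1$ with the unique $j\in\{0,\ldots,c\}$, and put $b:=2j+z$.
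By~\eqref{eq:cellheight}, any cell $\langle\alpha,\beta\rangle$ that contains~$xz$ has index~$b$.
The unmatched 0s of~$\alpha$ and the unmatched 1s of~$\beta$ remain unmatched in~$x$.
So $\alpha$ must be the shortest prefix of~$x$ that contains $b$ of its unmatched~0s, and $\beta$ must be the shortest suffix that contains $2c+1-b$ of its unmatched~1s.
Thus $xz$ lies in at most one cell, and in none if $h\leq 2c$.

Suppose that $h\geq 2c+2$.
Let $x$ have $b+\mu$ unmatched~0s and $2c+1-b+\nu$ unmatched~1s.
As $\hgt(x)=2c+1-2b\pm 1$, we have
\[
  \nu-\mu=\pm 1\qquad\text{and}\qquad \mu+\nu=h-2c-1\geq 1,
\]
and therefore $\mu,\nu\geq 0$.
So the prefix~$\alpha$ and the suffix~$\beta$ just described exist.
They do not overlap, since unmatched~0s precede unmatched~1s, and the string between them has height $\nu-\mu=\pm 1$.
Hence $xz\in\langle\alpha,\beta\rangle$, which proves the first claim.

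The backbone consists of all strings of height $2\zeta\pm 1$ that end with~$1\zeta$.
For these we have $j=\lfloor c/2\rfloor$ and $b=c$.
Conversely, all vertices of a cell of index~$c$ have height $2\zeta\pm 1$ and last bit~$\zeta$, and their bit at position~$2n$ is the last bit of~$\beta\neq\eps$.
This proves the claim about inner and outer cells.
The claim about ladders follows from~\eqref{eq:pm}.
\end{proof}

\begin{lemma}
\label{lem:assigned}
Every outer cell is assigned to exactly one port.
\end{lemma}

\begin{proof}
Let $\langle\alpha,\beta\rangle$ be an outer cell of index~$b$ that is a copy of~$G_m$.
If $b\leq 1$, then it can only be assigned as an upper cell.
As $2c+1-b\geq 2$, there is a unique factorization $\beta=1v1w\rho$ in which $v,w\in D$ and $\rho$ is empty or starts with an unmatched~1.
The cell is the upper cell of a port if and only if this port has $i=b+1$, $\lambda=\alpha$, $A=1^m0^m$, $B=1v0w$ and this~$\rho$.
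These data define exactly one port.

If $b\geq 2$, then the cell can only be assigned as a lower cell.
There is a unique factorization $\alpha=\lambda v'0w'0$ in which $v',w'\in D$ and $\lambda$ is empty or ends with an unmatched~0.
The unique port is now given by this~$\lambda$ and by $i=b-1$, $A=v'1w'0$, $B=1^m0^m$ and $\rho=\beta$.
\end{proof}

\begin{lemma}
\label{lem:detours}
The detours are well-defined, and they replace pairwise edge-disjoint pieces of the backbone.
\end{lemma}

\begin{proof}
Consider~\ref{D1}.
By~\eqref{eq:pm}, flipping position~$2n$ maps the top edge of~$\Lambda(C^+)$ to that of~$\Lambda(C^-)$.
A top edge is never a port, and $\Lambda(C^-)$ has no ports.
The edge~$e(C)$ belongs to the backbone, because $C$ is not exceptional, and it belongs to~$\Lambda(C^+)$.
If this ladder has ports, then $h=2c-1$, and $e(C)$ flips the $c$th star and has last bit $c\bmod 2$.
The $c$th port has the other last bit.
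So $e(C)$ is not a port, and it is an edge of~$\widehat\Lambda(C^+)$.

Consider~\ref{D2}, and let $C=u_0\st\cdots\st u_{2c+1}$.
As $c+1\leq 2c$, the port in question exists, and by~\eqref{eq:pm} its ends are $p=C\dn 0\zeta$ and $q=C\up 0\zeta$.
We have $A=u_c$.
Moreover, $B=u_{c+1}$ if $c\geq 2$, and $B=u_21u_30$ if $c=1$.
\begin{itemize}
\item If no cell is assigned, then $f\oplus 2n=e(C)$.
This is a backbone edge, as exceptional chains have length~1.
\item Suppose that the upper cell is assigned.
Its index is~$c$, so $c=1$ and $\rho=\eps$.
As the cell is outer, the word~$1v1w$ does not end with~1, so $w\neq\eps$.
Therefore $B=1v0w$ is not a pyramid, and the port has no lower cell.
Comparing $1v0w$ with $u_21u_30$, we also see that $u_2$ starts with~$1v0$.
By~\ref{L1}, $\{C\dn,C\dn\oplus r^+\}$ is a link, so $f\oplus 2n$ is a backbone edge.
\item If the lower cell is assigned, then $u_c=v'1w'0$.
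By~\ref{L2}, $\{C\up,C\up\oplus r^-\}$ is a link, so again $f\oplus 2n$ is a backbone edge.
\end{itemize}
In particular, the three cases exclude each other, and Table~\ref{tab:ports} shows that $f$ is an edge of~$\widehat\Lambda(C^-)$ in each of them.

In~\ref{D3}, the replaced subpath belongs to the backbone by~\eqref{eq:reversed}, and consecutive strings in~\eqref{eq:exc} differ in one bit.

Finally, ignore the suffix~$1\zeta$ and consider an edge replaced by the detour of~$C$.
Either both its ends lie on~$C$ or on the exceptional pair of~$C$, or it is a link from~$C$ to a chain of length~$2c+3$.
Chains of that length have no detour, so no edge is replaced twice.
\end{proof}

\begin{lemma}
\label{lem:ham}
$H_{n,c}$ is a Hamilton cycle of~$G_{n,c}$.
\end{lemma}

\begin{proof}
The ladders are $\Lambda(C^+)$ for the chains~$C$ of~$Q_{2n-1}$ of length at most~$2c-1$, and $\Lambda(C^-)$ for those of length at most~$2c+1$.
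Thus every ladder is associated with exactly one detour.
We claim that a detour visits the following vertices, each of them once: those of the piece it replaces, those of its ladders that are not on the backbone, and those of the cells assigned to ports of its ladders.

For \ref{D1} and~\ref{D2} this follows from the construction and Lemma~\ref{lem:partition}.
In~\ref{D3}, by~\eqref{eq:pm}, the four ladders consist of the 16 strings that start with $010u$, $110u$, $100u$ or~$101u$.
The path~\eqref{eq:exc} visits all of them except the backbone vertex~$101u1\zeta$.
These ladders have ports only if $c=1$.
In that case $\zeta=1$, and the ports are
\[
  \{110u10,010u10\},\quad\{010u11,010u01\},\quad\{101u10,100u10\},\quad\{100u11,100u01\}.
\]
All four are edges of~\eqref{eq:exc}, which proves the claim.

By Lemma~\ref{lem:detours}, $H_{n,c}$ is a closed walk.
By the claim and Lemmas~\ref{lem:partition} and~\ref{lem:assigned}, it visits every vertex exactly once.
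\end{proof}

\section{Running time and space requirements}
\label{sec:time}

\subsection{The middle levels}

\begin{lemma}
\label{lem:fastmiddle}
The cycles~$H_m$ and the paths~$H_m(e)$ are fast.
\end{lemma}

\begin{proof}
The middle edge of~$C(x,t)$ flips position~$t+1$.
If position~$t+1$ of~$x$ is matched with position~$j$, then the subsequent link flips position~$j+1$ if $x_{t+1}=1$, and position~$j$ otherwise.
Together with Lemma~\ref{lem:tree}, this shows that the flip sequence of~$P'(x)$, the words $\pi(x)$ and~$\pi^{-1}(x)$, and the steps to the two neighboring paths can be computed in time and space~$\cO(m)$.
Each path~$P'(x)$ has $4m+2$ vertices, so any $L$ consecutive steps take time~$\cO(L+m)$.
To start at a given vertex, we compute its chain~$C(x,t)$ by matching brackets, and we read off $x$ and~$t$.

For $H_m(e)$ we store the relabeling and its inverse in arrays.
To recognize the end of the path, we maintain the Hamming distance to its last vertex, at constant cost per step.
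\end{proof}

\subsection{The central levels}

We put $H_{n,0}:=H_n$, and we let $H_{1,1}$ be any fixed Hamilton cycle of~$Q_3$.

\begin{lemma}
\label{lem:fastcentral}
The cycles~$H_{n,c}$, $n\geq 1$, $0\leq c\leq n$, are fast.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:fastmiddle} we may assume that $n\geq 2$ and $c\geq 1$.
We explain how to implement Algorithm~\ref{alg:central}.

\textit{Setting up a round.}
One scan of~$x$ with a stack yields the partner of every bit and, for every~$t$, the number of pairs that enclose~$t$ and the innermost such pair.
In the same scan we record which matched pairs~$(i,j)$ span a pyramid.
This is the case if and only if $j=i+1$, or $(i+1,j-1)$ is a matched pair that spans a pyramid.

These tables give the length~$h$ of $C=C(x,t)$ in constant time.
They give its stars from the middle outwards in constant time each, because the pair that follows~$(i,j)$ is the innermost pair enclosing~$i-1$.
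The hills of~$C$ are substrings of~$x$, shifted by one position if they lie to the right of the middle star.
So for any hill with known ends we can test in constant time whether it is empty or a pyramid, and find the partners of its first and last bit.
The same holds for the hills of $C^+$ and~$C^-$.
Indeed, the only new hills are~$\eps$ and $u_{h-1}1u_h0$, and the latter is a pyramid if and only if $u_{h-1}=\eps$ and $u_h$ is a pyramid.

The piece replaced by the detour of~$C(x,t)$ is part of~$P'(x)$, and it can be found in constant time.
This is clear for \ref{D1} and~\ref{D3}.
For~\ref{D2} with $c=1$, the chain has only four hills.
For~\ref{D2} with $c\geq 2$, the upper cell is never assigned, and the lower cell has index~$c+2$ and is assigned whenever it exists, so only the two hills next to the middle star matter.
Altogether, a round is set up in time~$\cO(n)$, and it has at least $4n-2$ steps.

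\textit{Setting up a detour.}
We list the $h$ stars of~$C$.
For each port, the queries above tell us in constant time which of its cells exist, the positions $r^+$ and~$r^-$, and the interval of positions that vary in each cell.
Whether such a cell is outer depends only on its index and on bit~$2n$ of~$p\oplus r^\pm$.
Hence the instruction list has length~$\cO(h)$, and it is computed in time~$\cO(h)$.
The detour has at least $h$ steps.

\textit{Traversing a cell.}
For an instruction~$[j]$ we copy the $2m+1$ variable bits of the cell from the current vertex, which determines the edge~$e$, and we apply Lemma~\ref{lem:fastmiddle}.
This costs constant time per step plus an overhead of~$\cO(m+1)$.
The path through the cell has at least $2m+1$ steps.

\textit{Total time.}
Apart from constant time per step, we pay an overhead for each round, detour and cell.
Each overhead is~$\cO(n)$, and it is also at most proportional to the number of steps of that round, detour or cell.
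Consider $L$ consecutive steps.
Stretches of the same kind do not share steps, so those that lie entirely among these $L$ steps cost~$\cO(L)$ in total.
At most two further stretches of each kind are met, and they cost~$\cO(n)$.
To walk in the opposite direction, we use~$\pi^{-1}$ and read all lists backwards.

\textit{Initialization.}
Given a vertex~$y$, we find its ladder or cell as in the proof of Lemma~\ref{lem:partition}.
For an outer cell we find its port, and thus a ladder, as in the proof of Lemma~\ref{lem:assigned}.
A ladder~$\Lambda(C^\pm)$ determines the chain~$C$.
If $y$ is in an inner cell, then it is on the backbone, and we let $C$ be the chain through its first $2n-1$ bits.
We write $C=C(x,t)$ and set up the round of~$x$.
If $y$ is an interior vertex of the detour of~$C$, then we run through the instruction list, treating each entry~$[j]$ as a single flip and maintaining the Hamming distance to~$y$.
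We stop at~$y$ or at the entry for the cell of~$y$, and in the latter case we initialize the path through this cell at~$y$ by Lemma~\ref{lem:fastmiddle}.
All of this takes time~$\cO(n)$.

\textit{Space.}
At any moment we store the data for one round, one detour and one cell, each of size~$\cO(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:central}]
Combine Lemmas~\ref{lem:middle}, \ref{lem:ham} and~\ref{lem:fastcentral} with Lemma~\ref{lem:buffer}.
\end{proof}

For the next section we need paths with prescribed ends.

\begin{lemma}
\label{lem:paths}
For $n\geq 1$ and $0\leq c\leq n$ there are fast paths of the following kinds:
\begin{enumerate}[label=(\roman*)]
\item a Hamilton path of~$G_{n,c}$ between any two adjacent vertices;
\item a path in~$G_n$ between any two vertices of weight~$n$ at distance~2 that visits all vertices except their common neighbor of weight~$n+1$.
\end{enumerate}
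\end{lemma}

\begin{proof}
For~(i) it suffices to find, in time~$\cO(n)$, an edge of~$H_{n,c}$ between two prescribed consecutive levels, as we can then delete this edge and relabel.
This is trivial if $c=0$ or $n=1$.
Otherwise consider the chain $C=\st^{2c-1}(10)^{n-c}$.
Its detour visits every level, because the ladder~$\Lambda(C^+)$ does.
So some entry of its instruction list moves between the two prescribed levels.
We take the edge given by this entry, or, for an entry~$[j]$, the first edge of the path through the cell.

For~(ii), delete the vertex~$1^{n+1}0^n$ from~$H_n$, and relabel so that its two neighbors on the cycle become the prescribed ends.
\end{proof}

\section{Arbitrary intervals of levels}
\label{sec:all}

We now prove Theorem~\ref{thm:all}.
We first assume that $k<l$, and after complementing all bits if necessary, that $k+l\leq d$.
Call a vertex of~$Q_{d,[k,l]}$ \emph{major} if its weight has the parity of~$l$, and \emph{minor} otherwise.
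A cycle that visits all minor vertices is saturating.
A cyclic listing of all vertices is tight if every step flips one bit, or flips two bits and joins two major vertices.
Indeed, the number of steps of the second kind then equals the number of major vertices minus the number of minor vertices.
We construct both listings by the same recursion.

\subsection{The recursion}

In a \emph{subproblem}, some positions are fixed and the remaining $d'$ positions are free.
If $g$ of the fixed bits are~1s, then the vertices with these fixed bits form a copy of~$Q_{d',[k',l']}$, where $k':=k-g$ and $l':=l-g$.
We allow $k'<0$ and $l'>d'$.
Within a subproblem, weights and positions refer to the free positions only, whereas the terms major and minor keep their original meaning.
A subproblem also specifies two distinct vertices~$x,y$ of its graph, its \emph{ends}, and it must satisfy two conditions.
\begin{enumerate}[label=(I\arabic*)]
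\item\label{I1} If $l-k$ is odd, then $k'+l'\leq d'$.
\item\label{I2} The ends are adjacent, or $l-k=1$ and they have equal weight and distance~2.
If both have weight~$l'$, then $k'+l'<d'$.
\end{enumerate}
The task is to find a path between the ends that visits all minor vertices of the subproblem, or, in the tight version, a listing of all its vertices between the ends that uses only the two permitted kinds of steps.
At the root all positions are free, and the ends are $1^k0^{d-k}$ and $1^{k+1}0^{d-k-1}$.
The edge between them closes the listing.

As a subproblem has two distinct vertices, we always have $d'\geq 1$, $l'\geq 1$ and $k'\leq d'-1$.
We use the first of the following three cases that applies.

\smallskip
\textit{Stars: $d'=1$ or $l'=1$ or $k'=d'-1$.}
If $d'=1$, then the graph is the edge~$\{x,y\}$ and we are done.
Otherwise it is a star, and all its leaves are major.
This is clear if $l'=1$.
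If $l'\geq 2$ and $k'=d'-1$, then the leaves have weight~$k'$, and $l-k$ is even by~\ref{I1}.
The path from~$x$ to~$y$ in the star contains the center.
In the tight version, we list all remaining leaves between the center and one of the ends that is a leaf.

\smallskip
\textit{Central graphs: $l-k$ is odd and $k'+l'=d'$.}
Then $d'=2n+1$ with $n\geq 1$, and the graph is~$G_{n,c}$ with $c=\min\{n,(l-k-1)/2\}$.
If the ends are adjacent, then we use Lemma~\ref{lem:paths}(i).
Otherwise, by~\ref{I2}, we have $c=0$ and both ends have weight~$n$, and we use Lemma~\ref{lem:paths}(ii).
This omits one major vertex.
In the tight version, that vertex is added by the parent subproblem, as explained below.

\smallskip
\textit{Splitting.}
In the remaining case we have $d'\geq 2$, $l'\geq 2$ and $k'\leq d'-2$, and $k'+l'<d'$ if $l-k$ is odd.
Let $i$ be the first position in which the ends differ, and name them so that $x_i=0$ and $y_i=1$.
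We choose a vertex~$z$ with $z_i=0$ such that $z$ and~$z\oplus i$ both belong to the graph.
The \emph{0-child} fixes position~$i$ to~0 and has the ends $x$ and~$z$.
The \emph{1-child} fixes it to~1 and has the ends $z\oplus i$ and~$y$.
We join their two listings by the edge $\{z,z\oplus i\}$.
The vertex~$z$ is chosen as follows.
\begin{enumerate}[label=(\alph*)]
\item \emph{$l-k\geq 2$.}
Here $y=x\oplus i$.
The interval from $\max\{k',0\}$ to $\min\{l',d'\}-1$ contains the weight of~$x$ and at least one other integer.
So there is a position $j\neq i$ such that the weight of $z:=x\oplus j$ lies in this interval; we flip a~0 if this is possible.
Both children have adjacent ends.

\item \emph{$l-k=1$ and $y=x\oplus i$.}
As $k'\geq 1$ and $k'+1<d'$, there are positions $j,j'$ with $x_j=y_j=1$ and $x_{j'}=y_{j'}=0$.
Put $z:=x\oplus j\oplus j'$.
The ends of the 0-child are at distance~2 on its lower level, and those of the 1-child are at distance~2 on its upper level.

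\item \emph{$l-k=1$, and $x$ and $y=x\oplus i\oplus j$ have weight~$k'$.}
As $k'+1<d'$, there is a position~$j'$ with $x_{j'}=y_{j'}=0$.
Put $z:=x\oplus j\oplus j'$.
The ends of the 0-child are at distance~2 on its lower level.
Those of the 1-child are adjacent, since $z\oplus i=y\oplus j'$.

\item \emph{$l-k=1$, and $x$ and $y=x\oplus i\oplus j$ have weight~$l'$.}
As $k'\geq 1$, there is a position~$j'$ with $x_{j'}=y_{j'}=1$.
Put $z:=x\oplus j'$.
The ends of the 0-child are adjacent, and those of the 1-child are at distance~2 on its upper level.
\end{enumerate}
The quantity $d'-k'-l'$ decreases by one in the 0-child and increases by one in the 1-child.
Since two ends on the upper level occur only in a 1-child, both children satisfy \ref{I1} and~\ref{I2}.

A central graph omits a vertex only if it is the 0-child in case (b) or~(c), and then the omitted vertex is $x\oplus j'=z\oplus j$.
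In the tight version, we place it between $z$ and~$z\oplus i$.
It is adjacent to~$z$, and it has distance~2 from~$z\oplus i$.
Both $z\oplus j$ and~$z\oplus i$ have weight~$l'$ and are thus major, so this step is permitted.
By induction, we obtain a saturating cycle and a tight enumeration.

\subsection{Running time and space}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $k<l$.
By Lemma~\ref{lem:buffer}, it suffices to show that the two listings are fast.
For each subproblem on the current branch of the recursion we store $d',k',l'$, the direction of traversal, and the one or two positions in which the ends differ, with their values.
The other free positions of the current subproblem are kept on two stacks, one for each common value of the ends.
In (a)--(d) we take the positions to be chosen from the tops of these stacks.
Passing to a child then needs a constant number of pushes and pops, which we undo on return.
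So every move in the recursion tree takes constant time, and the listing depends only on $d,k,l$.
The tree has depth at most~$d$, and only one of its leaves is active at a time, so the space is~$\cO(d)$.

A star is handled in constant time per step, by reading its remaining leaves off a stack if they are needed.
For a central graph we copy the free positions to an array and apply Lemma~\ref{lem:paths}.
This has an overhead of~$\cO(d')$, and the path has at least $d'$ steps.

Now consider $L$ consecutive steps.
Every node of the recursion tree contributes at least one step of its own.
Hence the calls that both begin and end during these steps take time~$\cO(L)$ in total.
Every other call that is met is active at the beginning or at the end of the $L$ steps.
There are $\cO(d)$ such calls, and at most two of them are leaves, so they add time~$\cO(L+d)$.

To start at a given vertex~$w$, we descend from the root, always entering the child selected by the bit~$w_i$.
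In the leaf that we reach, we locate~$w$ by scanning the star, by Lemma~\ref{lem:paths}, or by recognizing it as the omitted vertex.
This takes time~$\cO(d)$, and it completes the proof for $k<l$.

Finally, let $k=l$, so that $1\leq k\leq d-1$.
Our saturating cycle of $Q_{d,[k-1,k+1]}$ visits all vertices of weight~$k$, and they are exactly every second vertex of the cycle.
Taking two steps at a time therefore lists them cyclically with two flips per step, which is a tight enumeration.
\end{proof}

\begin{thebibliography}{GJM{\etalchar{+}}22}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[BER76]{BER76}
J.~R. Bitner, G.~Ehrlich, and E.~M. Reingold.
Efficient generation of the binary reflected Gray code and its applications.
\emph{Comm. ACM}, 19(9):517--521, 1976.

\bibitem[BTK51]{BTK51}
N.~G. de~Bruijn, C.~van Ebbenhorst~Tengbergen, and D.~Kruyswijk.
On the set of divisors of a number.
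\emph{Nieuw Arch. Wiskunde (2)}, 23:191--193, 1951.

\bibitem[BW84]{BW84}
M.~Buck and D.~Wiedemann.
Gray codes with restricted density.
\emph{Discrete Math.}, 48:163--171, 1984.

\bibitem[Ehr73]{Ehr73}
G.~Ehrlich.
Loopless algorithms for generating permutations, combinations, and other combinatorial configurations.
\emph{J. ACM}, 20:500--513, 1973.

\bibitem[GJMSW22]{GJMSW22}
P.~Gregor, S.~J\"ager, T.~M\"utze, J.~Sawada, and K.~Wille.
Gray codes and symmetric chains.
\emph{J. Combin. Theory Ser. B}, 153:31--60, 2022.

\bibitem[GK76]{GK76}
C.~Greene and D.~J. Kleitman.
Strong versions of Sperner's theorem.
\emph{J. Combin. Theory Ser. A}, 20(1):80--88, 1976.

\bibitem[GM18]{GM18}
P.~Gregor and T.~M\"utze.
Trimming and gluing Gray codes.
\emph{Theoret. Comput. Sci.}, 714:74--95, 2018. arXiv:1607.08806.

\bibitem[GMM23]{GMM23}
P.~Gregor, O.~Mi\v{c}ka, and T.~M\"utze.
On the central levels problem.
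\emph{J. Combin. Theory Ser. B}, 160:163--205, 2023. arXiv:1912.01566.

\bibitem[GMN18]{GMN18}
P.~Gregor, T.~M\"utze, and J.~Nummenpalo.
A short proof of the middle levels theorem.
\emph{Discrete Anal.}, Paper No.~8, 2018.

\bibitem[Hav83]{Hav83}
I.~Havel.
Semipaths in directed cubes.
In \emph{Graphs and other combinatorial topics (Prague, 1982)}, pages 101--108. Teubner, Leipzig, 1983.

\bibitem[HR18]{HR18}
F.~Herter and G.~Rote.
Loopless Gray code enumeration and the Tower of Bucharest.
\emph{Theoret. Comput. Sci.}, 748:40--54, 2018.

\bibitem[Knu11]{Knu11}
D.~E. Knuth.
\emph{The Art of Computer Programming. Vol.~4A. Combinatorial Algorithms. Part~1}.
Addison-Wesley, 2011.

\bibitem[KT88]{KT88}
H.~A. Kierstead and W.~T. Trotter.
Explicit matchings in the middle levels of the Boolean lattice.
\emph{Order}, 5(2):163--171, 1988.

\bibitem[MN20]{MN20}
T.~M\"utze and J.~Nummenpalo.
A constant-time algorithm for middle levels Gray codes.
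\emph{Algorithmica}, 82(5):1239--1258, 2020. arXiv:1606.06172.

\bibitem[MS17]{MS17}
T.~M\"utze and P.~Su.
Bipartite Kneser graphs are Hamiltonian.
\emph{Combinatorica}, 37(6):1207--1219, 2017.

\bibitem[M\"ut16]{Mut16}
T.~M\"utze.
Proof of the middle levels conjecture.
\emph{Proc. Lond. Math. Soc.}, 112(4):677--713, 2016.

\bibitem[M\"ut23]{Mut23}
T.~M\"utze.
Combinatorial Gray codes---an updated survey.
\emph{Electron. J. Combin.}, Dynamic Survey DS26, 2023. Second edition 2024.

\bibitem[M\"ut24]{Mut24}
T.~M\"utze.
A book proof of the middle levels theorem.
\emph{Combinatorica}, 44(1):205--208, 2024.

\end{thebibliography}

\end{document}
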